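# Inductive Dade condition for finite simple groups of type C in the defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the simple groups $\mathrm{PSp}_{2n}(q)$, $q$ odd, satisfy Späth's inductive condition for Dade's conjecture (the Character Triple Conjecture) at the prime dividing $q$. The main tool is a cancellation formula for finite reductive groups of any type that respects automorphisms and Clifford cocycles. It replaces the characters of parabolic subgroups by characters of Levi subgroups and by contributions from centralizers of nilpotent elements. In type C, what remains is an identity between pairs of symbols and partitions.

## 1. Introduction

Dade's conjecture [D92] expresses the number of irreducible characters of given defect in a $p$-block as an alternating sum over chains of $p$-subgroups. In its projective form it implies the conjectures of McKay and Alperin–McKay and Alperin's weight conjecture. The McKay conjecture is now a theorem of Cabanes and Späth [CS26], who treated type C in [CS17]. A proof of the blockwise weight conjecture has been announced in [OA26]. Dade's conjecture is open. Späth [S17] reduced it to an *inductive condition* on simple groups; see also [R24].

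For groups of Lie type in non-defining characteristic, this condition is the subject of a programme of Rossi [R22]. In the defining characteristic the chain stabilizers are parabolic subgroups, whose characters are not classified. The published results in unbounded rank that we know of are counting statements in type A, due to Olsson–Uno [OU96], Ku [Ku99] and Sukizaki [Su99]. In type C, the invariant form of the conjecture is known for $\mathrm{Sp}_4(q)$ [AHH10].

**Theorem A.** *Let $q$ be a power of an odd prime $p$ and let $n\ge2$. Then $\mathrm{PSp}_{2n}(q)$ satisfies the inductive condition for Dade's conjecture [S17, Def. 6.7] at the prime $p$. The required bijections can be chosen to preserve, up to sign, the residues modulo $p$ of the $p'$-parts of codegrees.*

The second assertion is the congruence refinement of Isaacs–Navarro and Uno [U04].

Section 2 encodes stabilizers and cocycles by a few weighted sums. Section 3 evaluates these sums over the Levi subgroups of symplectic and orthogonal groups. There we determine the action of field automorphisms by counting conjugacy classes, a method taken from [CS17].

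Section 4 proves the cancellation formula, Theorem 4.1, in all types. We write the alternating sum as an Euler integral over real cocharacters and show that the integrand is right-continuous along suitable rays. The individual steps are versions of root exchange [MW87, GGS17] and of Kawanaka's construction of generalized Gelfand–Graev characters [K85]. Sections 5 and 6 combine the two computations.

We do not treat the other primes or the other types. For the other types, Theorem 4.1 leaves an analogue of Theorem 3.1 to be checked.

## 2. Notation and general considerations

Throughout, $q$ is a power of the odd prime $p$, and $\chi_q$ is the quadratic character of $\mathbb F_q^\times$. The *codegree* of $\theta\in\operatorname{Irr}(H)$ is $c(\theta)=|H|/\theta(1)$.

### 2.1. Types and weights

Let $G$ and $Z$ be normal subgroups of a finite group $A$ with $[Z,G]=1$.

**Definition 2.1.** Let $Z\le B\le A$ and $H=B\cap G$. Let $\theta\in\operatorname{Irr}(H)$ be $B$-invariant and afforded by $\mathcal X$. Consider the group of pairs $(b,T)$, with $b\in B$ and $T$ an invertible matrix, such that $T\mathcal X(h)T^{-1}=\mathcal X(bhb^{-1})$ for all $h\in H$. Its quotient by $\{(h,\mathcal X(h))\}$ is a central extension of $BG/G$ by $\mathbb C^\times$, and $z\mapsto\hat z=(z,1)$ maps $Z$ to it. The *type* of $(B,\theta)$ is the isomorphism class of this extension together with the map from $Z$.

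A section of the extension gives a projective representation of $B$ associated with $\theta$. Hence two pairs of the same type have associated projective representations with the same factor set and the same scalars on $Z$.

A *weight* is a complex-valued function $\mathrm{wt}$ on the types over $A/G$. If $BG=A$, put
$$K(B)=\sum_{\theta}\mathrm{wt}(B,\theta)\,[c(\theta)]\in\mathbb C[\mathbb Q_{>0}],$$
summed over the $B$-invariant $\theta\in\operatorname{Irr}(B\cap G)$. If $BG\neq A$, put $K(B)=0$. We write $K(B\mid\psi)$ for the part of the sum where $\theta$ lies over $\psi$.

**Lemma 2.2.** *Let $U\trianglelefteq B$ with $U\le G$, and let $\psi\in\operatorname{Irr}(U)$.*

(a) *$K(B\mid\psi)=K(B_\psi\mid\psi)$.*

(b) *Suppose that $B=U\rtimes B_1$ with $Z\le B_1$, and that $\psi$ extends to a character $\tilde\psi$ of $B$ with $Z$ in its kernel. Then $K(B\mid\psi)=[c(\psi)]\,K(B_1)$.*

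*Proof.* (a) Both sides vanish unless $B_\psi G=A$. In that case the Clifford correspondence preserves invariance and codegrees. It preserves types because the matrices $T$ can be induced along with the representations.

(b) Use Gallagher's bijection, and tensor the matrices $T$ with those of $\tilde\psi$. ∎

### 2.2. Classical groups

Let $V$ be a non-degenerate symplectic or orthogonal space over $\mathbb F_q$. Let $G=G(V)$ be its full isometry group, and write $|G|_p=q^{N(V)}$ and $\operatorname{rk}V=\lfloor\dim V/2\rfloor$.

The multiplier and the field automorphism of a semilinear similitude of $V$ form an element of $\Xi=\mathbb F_q^\times\rtimes\operatorname{Gal}(\mathbb F_q/\mathbb F_p)$. The group $Z$ of scalars maps onto the subgroup $O_0$ of squares. We fix a non-square $\delta$, so that $\Xi/O_0=\langle\delta\rangle\times\operatorname{Gal}(\mathbb F_q/\mathbb F_p)$.

Let $O_0\le O\le\Xi$, and let $A=A(V)$ be the group of semilinear similitudes with image in $O$. Then $O/O_0$ is one of
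$$\langle F_1\rangle,\qquad\langle\delta F_1\rangle,\qquad\langle\delta,F_1\rangle,$$
where $F_1$ is the $q_1$-th power map and $q=q_1^m$. The map $A\to O$ is onto unless $\dim V$ is odd and $O$ involves non-square multipliers. In that exceptional case all sums attached to $V$ are defined to be $0$.

We use two invariants of a type over $O$. The first is $\zeta=\theta(-1)/\theta(1)$. The second is defined when $O/O_0=\langle\delta,F_1\rangle$. Put $z=\delta^{(1-q_1)/2}\in Z$, choose lifts $\hat F_1,\hat\delta$ to the central extension, and set
$$\vartheta=\hat F_1\hat\delta\hat F_1^{-1}\hat\delta^{-1}\hat z\in\mathbb C^\times .$$

**Lemma 2.3.** *Two types over $O$ with the same $\zeta$ are equal if $O/O_0$ is cyclic. Otherwise their invariants $\vartheta$ agree up to sign, and the types are equal if these invariants are equal.*

*Proof.* The Baer difference of the two extensions receives a map from $Z$ that is trivial on $-1$. Its image is a normal subgroup lifting $O_0$. The quotient by this subgroup is a central extension of $O/O_0$ by $\mathbb C^\times$, and the types agree if it splits. It splits when $O/O_0$ is cyclic. Otherwise it splits exactly when the lifts of $F_1$ and $\delta$ commute. Their commutator is $\pm1$, and it is the ratio of the two values of $\vartheta$. ∎

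**Notation 2.4.** A *datum* consists of a group $O$ and a weight $\zeta^{b_1}\vartheta^{b_2}$ with $b_1,b_2\in\{0,1\}$, where $b_2=0$ unless $O/O_0=\langle\delta,F_1\rangle$. It is *plain* if $O/O_0=\langle F_1\rangle$ and the weight is $1$, and *twisted* otherwise. We fix a datum in Sections 3 and 5.

For classical groups we specialize $[c]$ to $y^d\,\bar r$. Here $c=q^dr$ with $d\in\mathbb Q$ and $r$ prime to $p$, and $\bar r$ is the class of $r$ in the group algebra of $\mathbb F_p^\times/\{\pm1\}$. We adjoin an element $\rho$ with $\rho^2=4\cdot\bar2$.

Put
$$\mathcal D(V)=\sum_{\mathcal F}(-1)^rK(A_{\mathcal F}),$$
where $\mathcal F=(0<W_1<\dots<W_r)$, $r\ge0$, runs over the orbits of totally isotropic flags. Let $\mathcal L(V)$ be the same sum restricted to the characters trivial on the unipotent radical of $G_{\mathcal F}$. Both sums are $1$ for $V=0$.

Consider a group preserving an orthogonal decomposition of $V$ that is the fibre product over $O$ of groups acting on the summands. Then $\zeta$ and $\vartheta$ are multiplicative on tensor products of characters. Hence $K$ is multiplicative on such groups.

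## 3. The global count in type C

Define $D_0=1$, and
$$\begin{array}{llll}
\text{plain datum:}& D_1=\rho^2,& D_2=2\rho^2-1,& D_k=2\rho^2\quad(k\ge3),\\
\text{twisted datum:}& D_k=0\quad(k\text{ odd}),& D_2=\rho^2-1,& D_k=\rho^2\quad(k\ge4\text{ even}).
\end{array}$$

Call an integer $j\geq 1$ *orthogonal* if $j$ is even and $V$ is symplectic, or if $j$ is odd and $V$ is orthogonal. The Jordan types of nilpotent elements of the Lie algebra are the partitions $\alpha=(j^{m_j})$ of $\dim V$ in which $m_j$ is even for all other $j$. Let $2d_\alpha$ be the dimension of a nilpotent orbit of type $\alpha$.

**Theorem 3.1.** *Let $V$ run over the isometry classes of symplectic spaces, or of orthogonal spaces, of a given dimension. If the datum is twisted, assume that this dimension is even. Then*
$$\sum_V\mathcal L(V)=\sum_\alpha y^{d_\alpha}\prod_{j\text{ orthogonal}}D_{m_j}.$$

### 3.1. Characters and automorphisms

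A *symbol* is a pair of finite subsets of $\mathbb Z_{\ge0}$, called its rows, taken up to the usual shift. It is *even* or *odd* according to its number of entries. The rows are ordered for even symbols and unordered for odd ones. A *single* is an entry lying in exactly one row, and $\ell(\Lambda)$ is the number of singles of $\Lambda$. The symbol is *degenerate* if $\ell(\Lambda)=0$; this includes the empty symbol.

We recall the Jordan decomposition of characters; see [L77], [L88], [AMR96, Prop. 1.7], [GM20, Ch. 4] and [P22]. As $V$ runs over isometry classes, the irreducible characters $\theta$ of $G(V)$ are labelled by triples $(\pi,\Lambda_+,\Lambda_-)$ as follows.

- $\pi$ is a finitely supported partition-valued function on $\overline{\mathbb F}_q\setminus\{\pm2\}$, invariant under $\tau\mapsto\tau^q$.
- If $V$ is symplectic, $\Lambda_+$ is odd and $\Lambda_-$ is even. If $V$ is orthogonal, both symbols have the parity of $\dim V$.
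- $\operatorname{rk}V=\sum_\tau|\pi(\tau)|+\operatorname{rk}\Lambda_++\operatorname{rk}\Lambda_-$.
- If $\dim V$ is odd, each label belongs to four characters, given by the choice of the form and of $\zeta$. Otherwise it belongs to one.

The character lies in the Lusztig series of an element $s$ whose eigenvalues $t^{\pm1}\ne\pm1$ have multiplicity $|\pi(t+t^{-1})|$. The symbols label unipotent characters of the groups on the $\pm1$-eigenspaces $V^*_\pm$ of $s$. For an even symbol, this eigenspace is split or non-split according as the defect of the symbol is $0$ or $2$ modulo $4$. Put $\Delta(\pi)=\prod_\tau(2+\tau)^{|\pi(\tau)|}$. We use the following properties.

**(J1)** We have $\theta(1)_p=q^a$ with $a=\sum_\tau n(\pi(\tau))+a(\Lambda_+)+a(\Lambda_-)$. Here $n(\cdot)$ is the sum of $\binom j2$ over the column lengths $j$, and $a(\Lambda)$ is Lusztig's $a$-invariant. Moreover $c(\theta)_{p'}\equiv\pm2^f\pmod p$, where $f=\lfloor\ell(\Lambda_+)/2\rfloor+\lfloor\ell(\Lambda_-)/2\rfloor$, plus $1$ if $\dim V$ is odd.

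**(J2)** If $\dim V$ is even, $\zeta$ is the quadratic character of the spinor norm of $s$. By Zassenhaus' formula it equals $\chi_q(\det(V_-^*)\,\Delta(\pi))$, where $\det$ is the determinant of a Gram matrix.

**(J3)** The multiplicities of $\theta$ in Deligne–Lusztig characters determine $\pi$, and they determine the symbols up to the order of their rows. If $V$ is orthogonal of even dimension and one of the symbols is non-degenerate, then $\theta$ restricts irreducibly to $\mathrm{SO}(V)$.

**Proposition 3.2.** *Let $\theta$ have label $(\pi,\Lambda_+,\Lambda_-)$, and let $\sigma$ be an $F_1$-semilinear similitude with multiplier $1$.*

(a) *$\theta$ is $\sigma$-invariant if and only if $\pi$ is $F_1$-invariant.*

(b) *If $\dim V$ is even, $\theta$ is $\delta$-invariant if and only if $\Lambda_-$ is degenerate.*

(c) *If $\theta$ is invariant under both, then $\vartheta=\chi_{q_1}(\Delta(\pi))$.*

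*Proof.* (a) By (J3), $\sigma$ acts on the first label through $F_1$, so the condition is necessary.

By [W63] and [M69], the conjugacy classes of the groups $G(V)$ are parametrized by two kinds of data. The first is a function like $\pi$, recording the Jordan blocks with eigenvalues other than $\pm1$. The second consists of the Jordan blocks for $\pm1$ and the isometry classes of certain forms on their multiplicity spaces. A field automorphism preserves the isometry class of a form. So a class is $\sigma$-stable exactly when its function is $F_1$-invariant.

Let $f_{q_1}$ be the generating series, by dimension, of the $F_1$-invariant functions. Summing over the forms, the $\sigma$-stable classes have generating series $f_{q_1}C$. The characters with $F_1$-invariant $\pi$ have generating series $f_{q_1}C'$. Neither $C$ nor $C'$ depends on $F_1$, and the case $q_1=q$ gives $C=C'$. Brauer's permutation lemma now proves (a).

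(b) Let $\widetilde G$ be the group of linear similitudes, and $\widetilde G^\circ$ the group of rational points of its identity component. That component has connected centre, and its dual is a special Clifford group. A maximal torus of the dual has coordinates $\tilde s=(s_0;s_1,\dots,s_n)$, where the $s_i^{\pm1}$ for $i\geq1$ are eigenvalues of the image $s$. The group $W$ of signed permutations acts on it, the $i$-th sign change being $(s_0,s_i)\mapsto(s_0s_i,s_i^{-1})$.

Identify $\operatorname{Irr}(\widetilde G/G)$ and $\operatorname{Irr}(Z)$ with $\mathbb F_q^\times$ in the usual way. Tensoring with $\beta\in\operatorname{Irr}(\widetilde G/G)$ multiplies $s_0$ by $\beta$. The central character of the series of $\tilde s$ is $\nu=s_0^2s_1\cdots s_n$.

Jordan decomposition for $\widetilde G^\circ$ is compatible with automorphisms and with such tensor products [CS13, Thm 3.1], [CE04, 8.26]. Thus the $\widetilde G$-orbits on $\operatorname{Irr}(\widetilde G^\circ)$ are labelled by $W$-orbits of pairs consisting of $\tilde s$ and a unipotent character of its centralizer. A non-empty degenerate symbol now stands for two twin characters. They are exchanged by an odd number of sign changes in the corresponding coordinates.

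Choose $\tilde\theta\in\operatorname{Irr}(\widetilde G\mid\theta)$ and a constituent $\tilde\theta^\circ$ of its restriction to $\widetilde G^\circ$. By (J3), $\tilde\theta^\circ$ has the same $\pi$ and the same unordered symbols as $\theta$. An element of $W$ fixing $s$ multiplies $s_0$ by $(-1)^k$, where $k$ is the number of its sign changes among the coordinates equal to $-1$. If $\Lambda_-$ is degenerate, it follows that
$$\tilde\theta^\circ\beta\ \text{ is not }\widetilde G\text{-conjugate to }\tilde\theta^\circ\text{ for any }\beta\ne1. \tag{3.1}$$
Then $\tilde\theta$ restricts irreducibly to $G$, and $\theta$ is $\delta$-invariant.

Suppose that $\Lambda_-$ is non-degenerate, and let $\beta$ have order $2$. One sign change at a coordinate $-1$ takes the label of $\tilde\theta^\circ$ to that of $\tilde\theta^\circ\beta$. If $V$ is symplectic, this gives $\tilde\theta\beta=\tilde\theta$.

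If $V$ is orthogonal, $\tilde\theta^\circ\beta$ is the conjugate of $\tilde\theta^\circ$ under a reflection. If it differs from $\tilde\theta^\circ$, then $\tilde\theta$ is induced from $\tilde\theta^\circ$, and again $\tilde\theta\beta=\tilde\theta$. Otherwise no constituent of $\tilde\theta^\circ$ on $\mathrm{SO}(V)$ is $\delta$-invariant, and by (J3) the restriction of $\theta$ is such a constituent. In every case $\theta$ is not $\delta$-invariant.

(c) Since $\pi$ is $F_1$-invariant, there is $w\in W$ with $wF_1(s)=s$ that acts trivially on the coordinates equal to $\pm1$. The space $V_-^*$ is split, so $(wF_1)^m$ fixes $\tilde s$.

By solving an equation $s_0^{q_1-1}=\text{constant}$, we find a lift of $s$ fixed by $wF_1$. Both lifts are fixed by $(wF_1)^m$, so they differ by an element of $\mathbb F_q^\times$. After tensoring $\tilde\theta$ with a linear character, we may therefore assume that $wF_1(\tilde s)=\tilde s$.

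The map $wF_1$ fixes $\pi$ and acts trivially on the Dynkin diagrams belonging to $V^*_\pm$. So it fixes the label of $\tilde\theta^\circ$, and $\sigma$ preserves the $\widetilde G$-orbit of $\tilde\theta^\circ$. Now $\tilde\theta^\sigma$ extends $\theta$, so $\tilde\theta^\sigma=\tilde\theta\beta$ for some $\beta$. By (3.1), $\beta=1$.

We can thus compute $\vartheta$ in a representation affording $\tilde\theta$, and this gives $\vartheta=\nu(z)^{-1}$. The element $\nu=s_0^2s_1\cdots s_n$ is $W$-invariant, so it lies in $\mathbb F_{q_1}^\times$. Since $z=\delta^{(1-q_1)/2}$ with $\delta$ a non-square, the corresponding character takes the value $\chi_{q_1}(\nu)$ at $z$.

Finally, $s_0\prod_{i\geq1,\,s_i\ne-1}(1+s_i)$ is non-zero and $w$-invariant, so it also lies in $\mathbb F_{q_1}^\times$. Its square is
$$\nu\cdot(-1)^{\operatorname{rk}\Lambda_-}\cdot4^{\operatorname{rk}\Lambda_+}\cdot\Delta(\pi).$$
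A degenerate symbol has even rank, so $\chi_{q_1}(\nu)=\chi_{q_1}(\Delta(\pi))$. ∎

Diagonal automorphisms preserve $\pi$. Hence invariance under $\delta F_1$ implies invariance under $F_1$ and under $\delta$. For symplectic groups this is [CS17, Thm 3.1].

We also need the factors $\mathrm{GL}_k(q)$ of Levi subgroups, acting on a sum $V_1\oplus V_1'$ of dual isotropic spaces. Their characters are labelled by functions $\pi$ on $\overline{\mathbb F}_q^\times$. They have $a=\sum_\tau n(\pi(\tau))$ and $c(\theta)_{p'}\equiv\pm1$, and they are invariant exactly when $\pi$ is $F_1$-invariant. The central character corresponds to $\det\pi=\prod_\tau\tau^{|\pi(\tau)|}$.

We may realize $\delta$ by a map that is the identity on $V_1$. Then $\vartheta^{-1}$ is the value of the central character at $z$. Hence
$$\zeta=\chi_q(\det\pi),\qquad\vartheta=\chi_{q_1}(\det\pi). \tag{3.2}$$

### 3.2. Generating functions

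Put $v=y^{-1}$ and $t_j=x^jv^{j(j-1)/2}$ for $j\geq 1$. Let $V$ run over all symplectic spaces, all even-dimensional orthogonal spaces, or all odd-dimensional orthogonal spaces. Put
$$\mathbf K=\sum_Vx^{\operatorname{rk}V}v^{N(V)}K(A(V)),\qquad \mathbf L=\sum_Vx^{\operatorname{rk}V}v^{N(V)}\mathcal L(V).$$
Let $\mathbf K_{\mathrm{GL}}$ be the series analogous to $\mathbf K$ for the groups $\mathrm{GL}_k(q)$. Summing over flags gives
$$\mathbf L=\sum_{r\ge0}(-1)^r(\mathbf K_{\mathrm{GL}}-1)^r\,\mathbf K=\mathbf K/\mathbf K_{\mathrm{GL}}.$$

Let $z_1\ge z_2\ge\cdots$ be the entries of a symbol, and put $\gamma_j=z_j-z_{j+1}$. Repeated shifting gives an infinite sequence $\gamma=(\gamma_j)_{j\ge1}$ of non-negative integers without two consecutive zeros. It eventually agrees with $\gamma^0=(0,1,0,1,\dots)$ for even symbols and with $\gamma^0=(1,0,1,0,\dots)$ for odd ones. Every such sequence arises from exactly one multiset of entries.

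The rank is $\sum z_i$ and the $a$-invariant is $\sum(i-1)z_i$, each normalized to vanish for $\gamma^0$. So, with $\gamma_0:=1$,
$$x^{\operatorname{rk}\Lambda}v^{a(\Lambda)}=t^{\gamma-\gamma^0}:=\prod_jt_j^{\gamma_j-\gamma^0_j},\qquad \ell(\Lambda)=\ell(\gamma):=\#\{j\ge1:\gamma_{j-1}\gamma_j\ne0\}.$$

**Proposition 3.3.** *Let $\gamma$ and $\gamma'$ run over the sequences of the parities of $\Lambda_+$ and $\Lambda_-$. If the datum is twisted, assume that $\dim V$ is even and require $\ell(\gamma')=0$. Then*
$$\mathbf L=\rho^{-\epsilon}\prod_{j\ge1}(1-t_j)\sum_{\gamma,\gamma'}\rho^{\ell(\gamma)+\ell(\gamma')}\,t^{\gamma-\gamma^0}t^{\gamma'-\gamma'^0},$$
*where $\epsilon=1$ in the symplectic case and $\epsilon=0$ otherwise.*

*Proof.* A given multiset of entries belongs to $2^\ell$ even symbols or to $2^{\ell-1}$ odd ones. By (J1), these contribute $\rho^\ell$ or $\rho^{\ell-1}$ respectively. Odd-dimensional spaces contribute a further factor $4\cdot\bar2=\rho^2$. This accounts for the powers of $\rho$.

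Suppose that the datum is twisted. If $O$ involves non-square multipliers, only degenerate $\Lambda_-$ occur, by Proposition 3.2. Otherwise the weight is $\zeta$. Moving a single of $\Lambda_-$ to the other row changes the type of $V_-^*$, and so it changes $\zeta$ by (J2). Hence the non-degenerate $\Lambda_-$ cancel.

For degenerate $\Lambda_-$, the determinant of $V_-^*$ is a square. In all the remaining terms the weight is therefore $\chi_{q_1}(\Delta(\pi))^\iota$, where $\iota=mb_1+b_2$. By (3.2), the weight for general linear groups is $\chi_{q_1}(\det\pi)^\iota$.

Encode an $F_1$-invariant $\pi$ by monic polynomials $g_j$ over $\mathbb F_{q_1}$: the multiplicity of the root $\tau$ in $g_j$ is the number of columns of length $j$ in $\pi(\tau)$. The sum over $\pi$ then factors over $j$.

If $\iota j$ is even, the $j$-th factor counts monic polynomials without roots $\pm2$, respectively $0$. It equals
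$$\frac{(1-t_j)^2}{1-q_1t_j}\ \text{ in }\mathbf K,\qquad\frac{1-t_j}{1-q_1t_j}\ \text{ in }\mathbf K_{\mathrm{GL}}.$$

Let $\iota j$ be odd. In each positive degree, the quadratic character of the value at a fixed rational point sums to zero over the monic polynomials. So the factor in $\mathbf K_{\mathrm{GL}}$ is $1$. The factor in $\mathbf K$ is obtained from $1$ by removing the Euler factor at $\tau=2$, so it is $1-\chi_{q_1}(4)t_j=1-t_j$.

In both cases the quotient is $1-t_j$. ∎

### 3.3. Proof of Theorem 3.1

Put $n_j=\gamma_j+\gamma'_j-1$ and $n^0_j=\gamma^0_j+\gamma'^0_j-1$. Call position $j$ *positive* if $n_j>0$, and declare position $0$ positive.

In Proposition 3.3, fix which of the $\gamma_j$ and $\gamma_j'$ vanish, and sum over the non-zero values. After multiplication by $1-t_j$, the sum of $t_j^{n_j}$ at position $j$ is
$$\begin{cases}t_j+t_j^2+\cdots&\text{if neither of }\gamma_j,\gamma_j'\text{ vanishes},\\ 1&\text{if exactly one vanishes},\\ t_j^{-1}-1&\text{if both vanish}.\end{cases}$$
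In the last case neither sequence vanishes at $j\pm1$.

So $\mathbf L$ is a sum of monomials $t^{n-n^0}$ in which $n$ is *admissible*. This means that $n_j\ge-1$, every entry $-1$ has two positive neighbours, and $n$ eventually agrees with $n^0$. The coefficient of such a monomial is a product over the pairs $i<i+k$ of consecutive positive positions. For a plain datum the factors are as follows.

- If $k=1$, each sequence has one single there, and the factor is $\rho^2$.
- If $k=2$ and $n_{i+1}=-1$, the factor is $1$.
- If $k=2$ and $n_{i+1}=0$, exactly one sequence may vanish at $i+1$, in two ways with two singles each, or both may vanish. The factor is $2\rho^2-1$.
- If $k\ge3$, the two sequences vanish alternately. There are two ways, with two singles each, and the factor is $2\rho^2$.

For a twisted datum, $\gamma'$ vanishes exactly at the odd positions. Then all positive positions are even, and only one of the two ways remains.

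In both cases the factor is $1$ across an entry $-1$, and it is $D_k$ otherwise. In the symplectic case there is a last positive position. The pattern after it is forced and contains one single, which cancels $\rho^{-1}$.

Now let $\alpha$ be a Jordan type with column lengths $c_1\ge c_2\ge\cdots$, padded with zeros. Attach to it the intervals
$$[c_2,c_1],\ [c_4,c_3],\ \dots\quad(V\text{ symplectic}),\qquad [c_1,\infty),\ [c_3,c_2],\ [c_5,c_4],\ \dots\quad(V\text{ orthogonal}).$$
The finite intervals have even length. The gaps between consecutive intervals are the $m_j$ with $j$ orthogonal.

On each interval place the pattern $+1,-1,+1,\dots$, starting at its lower end, and add up these patterns at the positions $j\geq 1$. The result is an admissible sequence $n$. Each admissible sequence arises exactly once, since its entries $-1$ and the sizes of its positive entries determine the intervals. The coefficient found above is then $\prod_{j\text{ orthogonal}}D_{m_j}$.

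It remains to identify the monomial. A finite interval $[b,c]$ contributes
$$x^{(b+c)/2}\,v^{(c^2+b^2-2b)/4}$$
to $t^{n-n^0}$. In the orthogonal case let $o\in\{0,1\}$ be the parity of $\dim V$. Then $n^0$ is the pattern on $[o,\infty)$, and $[c_1,\infty)$ contributes $x^{(c_1-o)/2}v^{(c_1^2-2c_1+o)/4}$.

The centralizer of a nilpotent element of type $\alpha$ has dimension
$$\tfrac12\sum_i\bigl(c_i^2\pm(-1)^{i-1}c_i\bigr),$$
with sign $+$ for symplectic $V$ and $-$ for orthogonal $V$. This dimension also equals $\operatorname{rk}V+2(N(V)-d_\alpha)$. Hence $t^{n-n^0}=x^{\operatorname{rk}V}v^{N(V)-d_\alpha}$, and Theorem 3.1 follows. ∎

## 4. The local count: general tools

In this section $\mathbf G$ is a reductive group over $\mathbb F_q$, possibly disconnected, and $p$ is very good for $\mathbf G^\circ$. Let $G=\mathbf G(\mathbb F_q)$, and let $\mathfrak g$ be the Lie algebra over $\mathbb F_q$.

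The finite group $A\trianglerighteq G$ acts on $\mathbf G$ by semilinear automorphisms, extending conjugation by $G$, and $Z\trianglelefteq A$ acts trivially. We assume that $\mathfrak g$ has a non-degenerate $\mathbf G$-invariant symmetric form $\kappa$, which $A$ preserves up to the field automorphisms. The weight is arbitrary, and $K$ takes values in $\mathbb C[\mathbb Q_{>0}]$.

Let $X=X(\mathbf G)$ be the set of real cocharacters of split tori of $\mathbf G$. It is a finite union of real vector spaces, and $X/A$ is a semialgebraic set. We integrate constructible functions against the Euler characteristic that gives an open $d$-cell the value $(-1)^d$. This integral is invariant under semialgebraic bijections and satisfies Fubini's theorem [vdD98, Ch. 4].

Each $\lambda\in X$ grades the Lie algebra as $\bigoplus_r\mathfrak g_\lambda(r)$. It also defines subgroups $U_{\lambda,\ge r}$ and $U_{\lambda,>r}$ of the unipotent group $U_\lambda=U_{\lambda,>0}\le G$. For $r>0$ we have $U_{\lambda,\ge r}/U_{\lambda,>r}\cong\mathfrak g_\lambda(r)$. These isomorphisms are equivariant for the stabilizer $A_\lambda$, and they turn commutators into Lie brackets. Put
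$$\mathcal D=\int_{X/A}K(A_\lambda U_\lambda),\qquad \mathcal L=\int_{X/A}K(A_\lambda U_\lambda\mid1_{U_\lambda}).$$

We use the following facts on a nilpotent element $e\in\mathfrak g$; see [J04, §5] and [Pr03].

**(N1)** There is a cocharacter $\phi$ associated with $e$ and defined over $\mathbb F_q$. Write $\mathfrak g(i)=\mathfrak g_\phi(i)$. Then $e\in\mathfrak g(2)$, and $\operatorname{ad}e\colon\mathfrak g(i)\to\mathfrak g(i+2)$ is injective for $i\le-1$. By duality it is surjective for $i\ge-1$. The orbit of $e$ has dimension $2d_e=\dim\mathfrak g-\dim\mathfrak g(0)-\dim\mathfrak g(1)$.

**(N2)** We have $\mathrm C_{\mathbf G}(e)=\mathbf R\ltimes\mathbf C_u$, where $\mathbf R=\mathrm C_{\mathbf G}(e,\phi)$ is reductive. The unipotent radical $\mathbf C_u$ has positive $\phi$-weights, and it acts simply transitively on the cocharacters associated with $e$.

For $\mu\in X(\mathbf R)$, let $U_\mu^{\mathbf R}=U_\mu\cap\mathbf R$. Put
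$$\mathcal D_e=\int_{X(\mathbf R)/A_{e,\phi}}K(A_{e,\phi,\mu}U_\mu^{\mathbf R}).$$
In particular $\mathcal D_0=\mathcal D$.

**Theorem 4.1.** *With $e$ running over the $A$-orbits of nilpotent elements of $\mathfrak g$,*
$$\mathcal L=\sum_e\,[q^{d_e}]\,\mathcal D_e .$$

*Proof.* **Step 1: characters of depth one.** For $e\in\mathfrak g_\lambda(-1)$, let $\psi_{\lambda,e}$ be the character of $U_{\lambda,\ge1}$ inflated from the character
$$\xi\mapsto\exp\bigl(2\pi i\,\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}\kappa(e,\xi)/p\bigr)$$
of $\mathfrak g_\lambda(1)$. It is $U_\lambda$-invariant. Put $h(\lambda,e)=K(A_{\lambda,e}U_\lambda\mid\psi_{\lambda,e})$.

Consider a ray $\mathbb R_{>0}\lambda$ and an irreducible character of $(A_\lambda\cap G)U_\lambda$ that is non-trivial on $U_\lambda$. There is exactly one $t>0$ such that this character is trivial on $U_{t\lambda,>1}$ but not on $U_{t\lambda,\ge1}$. A ray has Euler characteristic $-1$ and a point has Euler characteristic $1$. So Fubini's theorem and Lemma 2.2(a) give
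$$\mathcal L-\mathcal D=\int h(\lambda,e), \tag{4.1}$$
where the integral is over the $A$-orbits of pairs $(\lambda,e)$ with $0\ne e\in\mathfrak g_\lambda(-1)$. Such an element $e$ is nilpotent.

**Step 2: the pairs with given $e$.** Fix $e\neq0$ and $\phi$. We claim that $\mu\mapsto\mu-\phi/2$ induces a bijection
$$X(\mathbf R)/A_{e,\phi}\longrightarrow\{\lambda: e\in\mathfrak g_\lambda(-1)\}/A_e .$$

Given $\lambda$, the smallest torus $\mathbf S$ through which it factors stabilizes the line spanned by $e$. The stabilizer of that line is $\operatorname{im}(\phi)\,\mathbf R\ltimes\mathbf C_u$. So each of its maximal tori contains the image of exactly one cocharacter associated with $e$. A rational maximal torus containing $\mathbf S$ therefore gives a rational associated cocharacter commuting with $\lambda$. After conjugating by $\mathbf C_u(\mathbb F_q)$ we may take it to be $\phi$. Then $\lambda+\phi/2\in X(\mathbf R)$, which proves surjectivity.

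Simple transitivity in (N2) also gives the following statement.

> $(*)$ Two rational cocharacters associated with $e$ and commuting with $\lambda$ are conjugate under an element of $\mathbf C_u(\mathbb F_q)$ that centralizes $\lambda$.

If $a\in A_e$ maps $\mu-\phi/2$ to $\mu'-\phi/2$, then by $(*)$ we can modify $a$ so that it also fixes $\phi$. This proves injectivity.

**Step 3: moving along a ray.** Fix $\mu\in X(\mathbf R)$ and put $\lambda_t=t\mu-\phi/2$ for $t\geq0$. Let $\lambda=\lambda_t$ and $\lambda'=\lambda_{t+\varepsilon}$, with $\varepsilon>0$ small. Put $A_1=A_{e,\phi,\mu}$ and $Q=U_\mu\cap\mathrm C_G(\lambda)$. Then
$$A_{\lambda',e}=A_1,\qquad U_{\lambda'}=QU_\lambda .$$

The group $U_{\lambda',\ge1}$ contains $U_{\lambda,>1}$, and its image in $\mathfrak g_\lambda(1)$ is the part of non-negative $\mu$-weight. Hence a character lies over $\psi_{\lambda',e}$ exactly when it lies over some $\psi_{\lambda,e'}$ with
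$$e'\in e+\mathfrak g_\lambda(-1)_{\mu>0},$$
where the subscript denotes the part of positive $\mu$-weight.

The part of $\mathfrak g_\lambda(0)$ of $\mu$-weight $k>0$ has $\phi$-weight $2tk\ge0$. By (N1), $\operatorname{ad}e$ maps it onto the part of $\mathfrak g_\lambda(-1)$ of $\mu$-weight $k$. Removing the components of $e'-e$ in increasing order of $k$, we see that $Q$ is transitive on the elements $e'$. Lemma 2.2(a) now gives
$$h(\lambda',e)=K(A_1Q_eU_\lambda\mid\psi_{\lambda,e}). \tag{4.2}$$

Suppose that $t>0$. We claim that $A_{\lambda,e}=A_1Q_e$. Let $a\in A_{\lambda,e}$. By $(*)$ there is $u\in\mathbf C_u(\mathbb F_q)$ centralizing $\lambda$ such that $u^{-1}a$ fixes $\phi$. Then $u^{-1}a$ fixes $\mu$, so it lies in $A_1$. On the centralizer of $\lambda$ the weights of $\phi/2$ and $t\mu$ agree, so $u\in Q_e$. This proves the claim, and (4.2) becomes $h(\lambda',e)=h(\lambda,e)$.

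Thus $t\mapsto h(\lambda_t,e)$ is a right-continuous step function on $(0,\infty)$. Half-open intervals have Euler characteristic $0$. So the integral of this function is the integral of the constant function with its value near $0$.

**Step 4: the value near $0$.** Take $t=0$ in (4.2). Then $\lambda=-\phi/2$ and $Q_e=U^{\mathbf R}_\mu$.

The group $E=U_\lambda/\ker\psi_{\lambda,e}$ is a central extension of $\mathfrak g(-1)$ by a group of order $p$. Its commutator form is $\mathrm{Tr}\,\kappa(e,[\cdot,\cdot])$, which is non-degenerate by (N1). So there is a unique $\eta\in\operatorname{Irr}(U_\lambda)$ over $\psi_{\lambda,e}$. It has degree $q^{\dim\mathfrak g(1)/2}$, and $c(\eta)=q^{d_e}$.

The element $\phi(-1)$ centralizes the centre of $E$ and inverts $\mathfrak g(-1)$. Hence $E$ is a Heisenberg group of exponent $p$. The group $A_{e,\phi}$ fixes the centre of $E$ and commutes with $\phi(-1)$, so it acts on $E$ through the symplectic group of $\mathfrak g(-1)$ over $\mathbb F_p$. The Weil representation [G77] therefore extends $\eta$ to $U_\lambda\rtimes A_{e,\phi}$, with $Z$ in the kernel.

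By Lemma 2.2(b), for small $\varepsilon>0$,
$$h(\lambda_\varepsilon,e)=[q^{d_e}]\,K(A_{e,\phi,\mu}U_\mu^{\mathbf R}).$$
This also holds for $\mu=0$, and the right-hand side is constant on each ray. By Steps 2 and 3, the orbit of $e$ contributes $[q^{d_e}]\mathcal D_e$ to (4.1). ∎

## 5. The local count in type C

We return to Notation 2.4.

**Theorem 5.1.** *For every datum the following hold.*

(a) *If $V$ is symplectic, then $\mathcal D(V)=1$.*

(b) *The sum of $\mathcal D(V)$ over the orthogonal spaces of dimension $k$ is $D_k$.*

*Proof.* Suppose first that the datum is twisted and $\dim V$ is odd. Either $\mathcal D(V)=0$ by convention, or the weight is $\zeta$. In the second case, multiplication by $\det$ preserves invariance and codegrees and changes the sign of $\zeta$. So $\mathcal D(V)=0$ again, as required.

In the other cases we argue by induction on $\dim V$, applying Theorem 4.1 with the trace form of $V$. A real cocharacter is a grading of $V$ in which degree $r$ is dual to degree $-r$. Up to conjugacy it is given by a totally isotropic flag, of length $r'$ say, and by $r'$ decreasing positive real numbers. These numbers range over an open $r'$-cell. So the integrals $\mathcal D$ and $\mathcal L$ specialize to $\mathcal D(V)$ and $\mathcal L(V)$.

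A $G$-orbit of nilpotent elements is determined by its Jordan type $(j^{m_j})$ and by the isometry classes of non-degenerate forms on the multiplicity spaces $M_j$, of dimension $m_j$ [J04, §§1, 3], [W63]. The space $M_j$ is orthogonal if $j$ is orthogonal, and symplectic otherwise. As $V$ runs over the isometry classes of the given dimension, all choices of these forms occur.

We have $\mathbf R(\mathbb F_q)=\prod_jG(M_j)$. If the orbit is $A$-stable, then $A_{e,\phi}$ is the fibre product of the $A(M_j)$ over $O$. Multiplicativity of $K$ then gives
$$\mathcal D_e=\prod_j\mathcal D(M_j).$$
If the orbit is not $A$-stable, then $O$ involves non-square multipliers and some $M_j$ has odd dimension, so both sides of this formula vanish.

For $e\ne0$ all the $M_j$ have smaller dimension than $V$. By Theorem 4.1 and induction,
$$\sum_V\mathcal L(V)=\sum_V\mathcal D(V)+\sum_{\alpha\ne(1^{\dim V})}y^{d_\alpha}\prod_{j\text{ orthogonal}}D_{m_j}.$$
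By Theorem 3.1, $\sum_V\mathcal D(V)$ is therefore the term belonging to $\alpha=(1^{\dim V})$. This term is $1$ in the symplectic case and $D_{\dim V}$ in the orthogonal case. ∎

## 6. Proof of Theorem A

Let $G=\mathrm{Sp}(V)=\mathrm{Sp}_{2n}(q)$, and let $\Gamma$ be the group of all semilinear similitudes of $V$. Then $\Gamma$ induces all automorphisms of $G$, and $\mathrm C_\Gamma(G)=Z$. The covering groups of $\mathrm{PSp}_{2n}(q)$ are $G$ and $G/\{\pm1\}$.

By [S17, Prop. 6.8], we must prove the Character Triple Conjecture [S17, Conj. 6.3] for these two groups. By [S17, Thm 5.3 and Prop. 6.10], we may work inside $\Gamma$ and $\Gamma/\{\pm1\}$, and we may use normal chains.

A *normal chain* is a sequence $\mathsf c=(1=Q_0<\dots<Q_r)$ of $p$-subgroups that are normal in $Q_r$. Fix a block $\mathsf B$ of positive defect and an integer $d$. Let $\mathcal C_+$ and $\mathcal C_-$ be the sets of $G$-orbits of pairs $(\mathsf c,\theta)$, with $r$ even and odd respectively, such that
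$$\theta\in\operatorname{Irr}(G_{\mathsf c}),\qquad c(\theta)_p=p^d,\qquad \operatorname{bl}(\theta)^G=\mathsf B .$$
We need a $\Gamma$-equivariant bijection $\mathcal C_+\to\mathcal C_-$ such that corresponding pairs give $G$-block isomorphic character triples.

Both sets are empty if $d=0$, so let $d>0$. By [H71], $G$ has exactly two blocks of positive defect. They have full defect and are distinguished by $\zeta$. So the condition $\operatorname{bl}(\theta)^G=\mathsf B$ just prescribes the value of $\zeta$. We also fix the residue of $c(\theta)_{p'}$ up to sign.

**The bijection.** Let $O_0\le O\le\Xi$ and $A=A(V)$. The alternating sum of the $A$-sets of normal chains equals that of the $A$-sets of totally isotropic flags in the Burnside ring of $A$. This follows from [KR89, Prop. 3.3] and from the equivariant homotopy equivalence between the $p$-subgroup complex and the building [TW91]. Hence
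$$\sum_{\mathsf c/A}(-1)^{r}K(A_{\mathsf c})=\mathcal D(V)=1$$
for every datum, by Theorem 5.1.

The left-hand side is the weighted signed count of the $G$-orbits of pairs fixed by $O$. The right-hand side has no term of positive defect. The weights $1$ and $\zeta$, and where defined $\vartheta$ and $\zeta\vartheta$, separate the types by Lemma 2.3. So for each type over $O$, the sets $\mathcal C_+$ and $\mathcal C_-$ have equally many $O$-fixed points of that type.

By descending induction on $O$, the same holds for the points with stabilizer exactly $O$. Since $\Xi/O_0$ is abelian, we can match these points orbit by orbit. This gives a $\Gamma$-equivariant bijection $\mathcal C_+\to\mathcal C_-$ that preserves stabilizers, types and residues.

**The block isomorphisms.** Let $(\mathsf c_1,\theta_1)$ and $(\mathsf c_2,\theta_2)$ correspond. Put $B_i=\Gamma_{\mathsf c_i,\theta_i}$ and $A=GB_1=GB_2$. The definition of a $G$-block isomorphism [S17, Def. 3.6] requires three things.

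1. There are projective representations $\mathcal P_i$ of $B_i$ associated with $\theta_i$ that have the same factor set and the same scalars on $\mathrm C_A(G)=Z$.
2. For a defect group $P_i$ of $\operatorname{bl}(\theta_i)$, we have $\mathrm C_A(P_i)\le B_i$.
3. If $G\le J\le A$, and the characters $\psi_i\in\operatorname{Irr}(J\cap B_i\mid\theta_i)$ correspond via the $\mathcal P_i$, then $\operatorname{bl}(\psi_1)^J=\operatorname{bl}(\psi_2)^J$.

Condition 1 holds because the types agree. For condition 2, the last term of $\mathsf c_i$ is normal in $G_{\mathsf c_i}$, so it lies in $P_i$. Hence $\mathrm C_A(P_i)\le A_{\mathsf c_i}=B_i$.

For condition 3, let $P$ be a Sylow $p$-subgroup of $G$. An automorphism of $G$ centralizing $P$ is induced by an element of $\mathrm Z(P)$ [GLS98, Cor. 3.1.4]. Therefore
$$\mathrm C_J(P)=\mathrm Z(P)\times(Z\cap J).$$
The blocks of $\mathrm N_J(P)$ thus correspond to the orbits of $\mathrm N_J(P)$ on $\operatorname{Irr}(Z\cap J)$. By the Harris–Knörr theorem [N98, Thm 9.28], a block of $J$ covering $\mathsf B$ is determined by the characters of $Z\cap J$ that it covers.

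Both blocks $\operatorname{bl}(\psi_i)^J$ cover $\mathsf B$. By condition 1, $\psi_1$ and $\psi_2$ have the same constituents on the normal $p'$-subgroup $Z\cap J$. The induced blocks cover these constituents, so they are equal.

This proves the conjecture for $G$. The pairs for $G/\{\pm1\}$ are the pairs for $G$ with $\zeta=1$. For these, the $\mathcal P_i$ factor through $B_i/\{\pm1\}$, and conditions 2 and 3 follow as above in $\Gamma/\{\pm1\}$. This completes the proof of Theorem A. ∎
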